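\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\title{\textbf{\scshape Fine bounds for quasisymmetric\\ distortion of dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We improve the Prause--Smirnov bound for the compression of Hausdorff dimension by $K$-quasisymmetric maps, for every positive dimension and every $K>1$, and we determine its distance from the optimal bound up to an absolute factor. For sets of small dimension we find the optimal correction with its exact constant, uniformly in $K$. It follows that the conjectured quasisymmetric integral means spectrum fails throughout its nonlinear range, and that the phase transitions of the true spectrum have infinite order.
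\end{abstract}

\section{Introduction}

An increasing homeomorphism $\phi$ of the real line is \emph{$K$-quasisymmetric} if it extends to a $K$-quasiconformal map of the plane, that is, to a homeomorphism of class $W^{1,2}_{\mathrm{loc}}$ with
\[
\bar\partial\phi=\mu\,\partial\phi,\qquad \|\mu\|_\infty\le k:=\frac{K-1}{K+1}.
\]
We always choose the extension symmetric with respect to $\R$.

Such maps can be singular \cite{BA}, and can even lower the Hausdorff dimension of a set of full length \cite{Tukia}. The strongest possible compression is
\[
D(\delta,K):=\inf\{\dim\phi(E):\ E\subset\R,\ \dim E\ge\delta,\ \phi\text{ is $K$-quasisymmetric}\},
\]
where $0<\delta\le1$. Since $\phi^{-1}$ is again $K$-quasisymmetric, the same function governs expansion. Building on \cite{Astala,Prause,Smirnov}, Prause and Smirnov \cite{PS} proved that
\begin{equation}\label{eq:PS}
D(\delta,K)\ge\Delta(\delta,K):=\frac{4KL}{(KL+1)^2},\qquad\text{where }\ \delta=\frac{4L}{(L+1)^2},\ \ L\ge1.
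\end{equation}
They left the sharpness of \eqref{eq:PS} open and conjectured that the resulting bounds for multifractal spectra are optimal. Note that $\delta/K\le\Delta\le4\delta/K$ and
\begin{equation}\label{eq:PS2}
\frac1{\Delta(\delta,K)}-\frac12=K\Big(\frac1\delta-\frac12\Big)-\frac{K-1/K}{4L}.
\end{equation}
Without the last term, which has size $(K-1)\delta$, this is Astala's sharp bound for arbitrary planar sets \cite{Astala}.

Several related conjectures have since been disproved. Ivrii \cite{Ivrii} showed that the maximal dimension of a $K$-quasicircle is $1+\Sigma^2k^2+o(k^2)$, where $\Sigma^2$ is the asymptotic variance from \cite{AIPP}, and Hedenmalm \cite{Hed} showed that $\Sigma^2<1-3.21\cdot10^{-5}$. Prause observed (see \cite{Ivrii}) that the bound $1+k^2$ of \cite{Smirnov} is then never sharp. Recently Kraetzer's conjecture was refuted as well \cite{OpenAI,BIPS}. All this suggests that \eqref{eq:PS} is not sharp either, but does not say what should replace it. The estimate has been extended to other notions of dimension \cite{FRY} and applied to maps without symmetry \cite{NP}. To our knowledge it has not been improved; see the survey \cite{Tyson}.

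To state our result, put
\[
\omega(\delta):=\frac{\delta}{\log(e/\delta)},\qquad \theta_0:=\frac{1-\log2}{2}=0.1534\ldots
\]
Since $\Delta(\delta,K)\le D(\delta,K)\le\delta=\Delta(\delta,1)$, there is a unique effective dilatation $K_*\in[1,K]$ with $D(\delta,K)=\Delta(\delta,K_*)$. For $K>1$ we write it as
\[
K_*=K-(K-1)\,\theta(\delta,K)\,\omega(\delta).
\]
Thus \eqref{eq:PS} says that $\theta\ge0$, and its sharpness would mean that $\theta=0$.

\begin{thm}\label{thm:main}
{\rm(a)} For all $0<\delta\le1$ and $K>1$ we have $\frac1{5000}\le\theta(\delta,K)\le C$ and
\begin{equation}\label{eq:gap}
D(\delta,K)-\Delta(\delta,K)\asymp\frac{k\,(k+\sqrt{1-\delta})}{K}\cdot\frac{\delta^2}{\log(e/\delta)},
\end{equation}
where $C$ and the implied constants are absolute.

{\rm(b)} As $\delta\to0$, $\theta(\delta,K)\to\theta_0$ uniformly in $K>1$. Equivalently,
\begin{equation}\label{eq:sharp}
\frac1{D(\delta,K)}-\frac12=K\Big(\frac1\delta-\frac12\Big)-(K-1)\,\frac{\theta_0+o(1)}{\log(1/\delta)}.
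\end{equation}
\end{thm}

The two forms of (b) are equivalent by \eqref{eq:PS2}. So the true gain over the planar bound has size $(K-1)/\log(1/\delta)$, rather than $(K-1)\delta$.

Section 2 proves the lower bounds for $D$. Infinitesimally, \eqref{eq:PS} turns out to be the Cauchy--Schwarz inequality for the hyperbolic derivative of a self-map of the half-plane, and we estimate the defect in that inequality. The idea of exploiting such a defect is due to Hedenmalm \cite{Hed}, in the linear setting of Bloch functions. Factoring a map to amplify an estimate for small dilatation was used in \cite{NP}. Section 3 constructs the matching examples, and Section 4 treats the integral means spectrum.

We do not find the exact value of $D(\delta,K)$ for fixed $\delta$, and the constant $1/5000$ is not optimized. As $\delta\to1$ our extremal problem formally linearizes to hyperbolic zero packing, whose optimal density is unknown \cite{Hed,Hed2}.

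\section{Bounds for compression}

We work with a counting version of $D$. For $0<\delta<1$ let $D_0(\delta,K)$ be the supremum of those $d>0$ with the following property. For every $K$-quasisymmetric $\phi$, every bounded interval $J$ and all large $N$, any $N$ nonoverlapping subintervals of $J$ of length at least $N^{-1/\delta}$ include one whose image has length at least $N^{-1/d}$. Clearly $D_0$ is nondecreasing in $\delta$.

\begin{prop}\label{prop:count}
The inequality
\[
D_0(\delta,K)\ge\Delta\big(\delta,\,K-(K-1)\vartheta\,\omega(\delta)\big),\qquad K>1,
\]
holds with $\vartheta=1/5000$ for all $0<\delta<1$. It holds with any $\vartheta\in(0,\theta_0)$ if $\delta<\delta(\vartheta)$.
\end{prop}

\begin{proof}
We first describe the extremal problem to which the proof reduces. For a probability measure $\nu$ on $[0,1]$ and $z=x+iy$, $y>0$, set
\[
F(z)=\int\frac{d\nu(t)}{t-z},\qquad u=\Im F,\qquad w=\frac{yF'}{u},\qquad s=|w|,\qquad m=1-s^2.
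\]
Then $\int u\,dx=\pi$ and $y^j|F^{(j)}|\le j!\,u$ for $j\ge1$. In particular $s\le1$. For $0<r<1$ consider the probability average
\[
\av{f}_r=\frac1{\pi\log(1/r)}\int_{r<y<1}f\,\frac uy\,dx\,dy.
\]
Given a sequence $(\nu_n,r_n)$ with $r_n\to0$, let $\av f$ denote the limit of these averages along a free ultrafilter. Lemma \ref{lem:extremal} below shows that
\begin{equation}\label{eq:v}
\av m\ge\delta\quad\Longrightarrow\quad\av s\le v(\delta):=\sqrt{1-\delta}\,\big(1-c\,\omega(\delta)\big),
\end{equation}
with $c=1/2000$, or with any $c\in(0,\theta_0)$ for small $\delta$.

\emph{Step 1: small dilatation.} We claim that
\begin{equation}\label{eq:step}
D_0(\delta,K)\ge\frac{\delta}{1+2k\,v(\delta)+16k^2}\qquad\text{for }k\le\tfrac14.
\end{equation}
Normalize so that $J=[0,1]$ and $\phi$ fixes $0$ and $1$. Take any sequence of families as in the definition, with $N\to\infty$. After shrinking the intervals we may write them as $[x_j,x_j+r]$ with $r=\mathrm{const}\cdot N^{-1/\delta}$. Let $\nu$ be the uniform measure on the points $x_j$.

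Let $\mu_0=\mu/k$, and for $\lambda\in\D$ let $\phi_\lambda$ be the map with coefficient $\lambda\mu_0$ fixing $0,1,\infty$. By \cite{AB} the function
\[
\Lambda(\lambda)=-\frac1N\sum_j\log|\phi_\lambda(x_j+r)-\phi_\lambda(x_j)|
\]
is harmonic. Also $\Lambda(0)=\log(1/r)$, and $\Lambda\ge-C$ for $|\lambda|\le1/2$. The coefficient bounds for positive harmonic functions give
\[
\Lambda(k)\le\Lambda(0)+k\Lambda'(0)+16k^2(\Lambda(0)+C),
\]
where the derivative is along the real axis. By the first variation formula \cite[Ch.~V]{Ahlfors},
\[
\Lambda'(0)=\Re\frac1{\pi N}\sum_j\int_\C\mu_0(z)\Big(\frac1{(z-x_j)(z-x_j-r)}-\frac1{z(z-1)}\Big)dx\,dy.
\]
The $j$-th kernel differs from $(z-x_j)^{-2}\mathbf 1_{\{r<|y|<1\}}$ by a function of bounded $L^1$ norm. Indeed, the kernel is $O(|z|^{-3})$ for $|y|>1$, and its second term is integrable over $|y|<1$. The remaining errors, over $|y|<r$ and $r<|y|<1$, are bounded by scaling. Hence
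\[
\Lambda'(0)\le\frac2\pi\int_{r<y<1}|F'|\,dx\,dy+O(1)=2\av s_r\log(1/r)+O(1).
\]

Next consider the entropy $S(y)=\frac1\pi\int u\log u\,dx$. (For related links between entropy and the quantity $m$, see \cite{IN,BN}.) We have $y^2S''(y)=\frac1\pi\int s^2u\,dx\in[0,1]$. Since $S(1)$ and $S'(1)$ are bounded, so is $rS'(r)$. The points $x_j$ are $r$-separated, so $u(x+ir)\le C/(Nr)$. Therefore
\[
\av{s^2}_r\log\frac1r=\int_r^1yS''(y)\,dy=S(r)+O(1)\le(1-\delta)\log\frac1r+O(1).
\]
Thus $\av m\ge\delta$. By \eqref{eq:v}, applied to arbitrary subsequences,
\[
\limsup\Lambda(k)/\log(1/r)\le1+2kv(\delta)+16k^2 .
\]
Some interval has an image of length at least $e^{-\Lambda(k)}$, and \eqref{eq:step} follows.

\emph{Step 2: iteration.} If $\delta'<\delta$ and $\delta''<D_0(\delta',K_1)$, then
\begin{equation}\label{eq:comp}
D_0(\delta,K_1K_2)\ge D_0(\delta'',K_2).
\end{equation}
To see this, factor the map through a suitable $\phi_\lambda$, $\lambda$ real, into a $K_1$-quasisymmetric map followed by a $K_2$-quasisymmetric one. Put $N'=\lfloor N/2\rfloor$. For large $N$ our $N$ intervals have length at least $(N')^{-1/\delta'}$, so the first map makes fewer than $N'$ of them shorter than $(N')^{-1/\delta''}$. Now apply the second map to the images of $N'$ of the others.

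Fix $\delta_0\in(0,1)$, in the range where \eqref{eq:v} holds. Let $k_n=\tanh\frac{\log K}{2n}$ and
\[
\delta_{j+1}=\delta_j/(1+2k_nv(\delta_j)+17k_n^2).
\]
By \eqref{eq:step}, \eqref{eq:comp} and induction, $D_0(\delta,K^{j/n})>\delta_j$ for all $\delta>\delta_0$. This recursion is an Euler scheme. Letting $n\to\infty$ and then $\delta_0\uparrow\delta$, we get $D_0(\delta,K)\ge d(\log K)$, where
\[
d'(t)=-d(t)\,v(d(t)),\qquad d(0)=\delta.
\]
Write $d(t)=\Delta(\delta,\kappa(t))$ with $\kappa(0)=1$. The equation becomes $(\log\kappa)'=1-c\,\omega(d(t))$. Since $d(t)\ge\delta e^{-t}$, we have $\omega(d(t))\ge\omega(\delta)e^{-(1+\beta)t}$, where $\beta=1/\log(e/\delta)\le1$. Hence
\[
\kappa(\log K)\le K\exp\Big(-\frac{c\,\omega(\delta)}{1+\beta}\cdot\frac{K-1}{K}\Big).
\]
Both assertions now follow from $e^{-x}\le1-x+x^2/2$.
\end{proof}

\begin{lem}\label{lem:extremal}
The implication \eqref{eq:v} holds with $c=1/2000$ for all $0<\delta<1$. It holds with any $c\in(0,\theta_0)$ if $\delta<\delta(c)$.
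\end{lem}

\begin{proof}
We may assume that $\av m=\delta$. Indeed, $v$ is decreasing, and in the second assertion the case $\av m\ge2\delta$ follows from $\av s\le\sqrt{1-2\delta}$.

\emph{Step 1: functions of mean zero.} Let $\cD=2iy\partial$ and $\bar\cD=-2iy\bar\partial$. Then $\cD y=y$, $\cD u=wu$ and $\bar\cD\cD-\cD\bar\cD=\cD-\bar\cD$. Define the bounded functions
\[
\Gamma=w(1-w)+\frac{iy^2F''}{u},\qquad b=|\Gamma|,\qquad\eta=\cD\Gamma+(2-w)\Gamma.
\]
Differentiation gives
\begin{gather*}
\cD w=2\Gamma-w(1-w),\qquad\cD\bar w=\bar w(1-w),\qquad\cD m=-2\bar w\Gamma,\\
\cD\bar\Gamma=(2-w)\bar\Gamma-m\bar w,\qquad\cD\bar\eta=(3-w)\bar\eta-6m\bar\Gamma,
\end{gather*}
the last identity by the commutation rule. In particular $b=y|\nabla s|$. The Schwarz--Pick lemma for derivatives \cite{Yamashita,Beardon} states that $y|\nabla s|\le1-s^2$ for every holomorphic self-map of the half-plane. Thus
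\begin{equation}\label{eq:SP}
b\le m.
\end{equation}

For a Lipschitz function $Y$ of $(w,\Gamma,\eta)$, put $\dv Y=\Re(\cD Y+wY)$. Since
\[
(\cD Y+wY)\,u/y=(i\partial_x+\partial_y)(uY),
\]
we have $|\av{\dv Y}_r|\le2\sup|Y|/\log(1/r)$. Hence
\[
\av{\dv Y}=0.
\]
For real $\chi$ we have $\dv(\chi Y)=\chi\dv Y+\Re(Y\cD\chi)$. The formulas above yield
\begin{gather*}
\dv1=\dv\bar w=\Re w,\qquad\dv\bar\Gamma=2\Re\Gamma-m\Re w,\\
\dv(w\bar\Gamma)=2b^2-s^2m+\Re\big((1+w)w\bar\Gamma\big),\\
\dv(\Gamma\bar\eta)=|\eta|^2-6mb^2+\Re\big((1+w)\Gamma\bar\eta\big).
\end{gather*}
For real functions $\varphi(m)$ and $f(m)$ let
\[
Y_\varphi=2\varphi'w\bar\Gamma+(1+\bar w)\varphi,\qquad Z_f=\tfrac12f'\bar\Gamma+\big(1-\tfrac12\bar w\big)f.
\]
The product rule gives
\begin{align}
\dv Y_\varphi&=4(\varphi'-s^2\varphi'')b^2-2s^2m\varphi'+2\varphi\Re w,\label{eq:Y}\\
\dv Z_f&=f'\Re\big((1-\bar w)^2\Gamma\big)+\big(\tfrac12f-\tfrac12mf'-f''b^2\big)\Re w.\label{eq:Z}
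\end{align}
Since $|1-w|^2=2-m-2\Re w$, the choice $\varphi=m$ gives two forms of one identity:
\begin{equation}\label{eq:quad}
\av{s^2m}=2\av{b^2}+\av{m\Re w},\qquad\av{m|1-w|^2}=\av{4b^2+m^2}.
\end{equation}

\emph{Step 2: a reverse Poincar\'e inequality.} Write $\|f\|^2=\av{|f|^2}$, $a=\av s$ and $\sigma=\|s-a\|$. We show that
\begin{equation}\label{eq:rev}
\|b\|\le21\sigma.
\end{equation}
Averaging $\dv(\Gamma\bar\eta)$ gives $\|\eta\|^2\le6\|b\|^2+2\|b\|\|\eta\|$, so $\|\eta\|\le3.65\|b\|$.

Let $\varrho=(s^2+b^2/9)^{1/2}$, $t=s/\varrho$ and $\tau=b/(3\varrho)$. Then $t^2+\tau^2=1$, $3\tau s=tb$ and
\[
\cD\varrho^2=(2-m/9)\bar w\Gamma+\bar\Gamma\eta/9 .
\]
Put $N_0=\dv(w\bar\Gamma)$ and $N_1=\dv(w\bar\Gamma/\varrho)$. We have $N_0=2b^2-s^2m+s\xi$ with $|\xi|\le2b$. The product rule gives
\begin{align*}
N_1+sm&=3\tau(1+\tau^2)b+h+t\xi-\tfrac12t\tau^2\zeta,\\
N_0-sN_1&=(2-2t+t^3)b^2-sh+s(1-t)\xi+\tfrac16t^2\tau b\,\zeta,
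\end{align*}
where $|\zeta|\le|\eta|$ and $h=sm(1-t+t\tau^2/2)\in[0,2s(1-t)]$. For $0\le t<1$,
\[
2-2t+t^3\ge0.91,\qquad\max(t\tau^2,t^2\tau)\le0.385,\qquad t(1-t)/\tau\le0.301 .
\]
So $s(1-t)\le0.101b$ and $sh\le\frac29b^2t^2/(1+t)\le b^2/9$. Using also $6\tau+2t\le\sqrt{40}$, we find
\[
|N_1+sm|\le6.53b+0.2|\eta|,\qquad N_0-sN_1\ge0.59b^2-0.065b|\eta|.
\]
Now $\av{N_0}=\av{N_1}=0$, and $\av{(s-a)sm}=\sigma^2-\av{(s-a)(s^3-a^3)}\le\sigma^2$. Therefore
\[
0.35\|b\|^2\le\av{N_0-sN_1}=\av{(a-s)N_1}\le7.3\,\sigma\|b\|+\sigma^2,
\]
which implies \eqref{eq:rev}.

\emph{Step 3: the first assertion.} Let $\ell^2=\av{s^2}=1-\delta$. Since $a^2=\ell^2-\sigma^2$, it suffices to prove
\begin{equation}\label{eq:var}
\sigma^2\ge\ell^2\omega(\delta)/1000.
\end{equation}
The variance of $s^2$ is at most $4\sigma^2$, so $\av{s^2m}\ge\ell^2\delta-4\sigma^2$ and $\av{m^2}\le\delta^2+4\sigma^2$. Since $\av{\Re w}=0$, we have $\av{m\Re w}=\av{(a^2-s^2)\Re w}\le2\sigma\ell$. Thus \eqref{eq:quad} and \eqref{eq:rev} give $\ell^2\delta\le886\sigma^2+2\sigma\ell$. If \eqref{eq:var} failed, we would get
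\[
1\le\frac{0.886}{\log(e/\delta)}+\frac{0.064}{\sqrt\delta}.
\]
The right side is below $0.98$ on $[\frac12,1]$ and below $0.85$ on $[\frac1{25},\frac12]$. This proves \eqref{eq:var} for $\delta\ge\frac1{25}$.

For $\delta\le\frac1{25}$ take $\varphi(0)=0$ and $\varphi'=\log_+(m/\eps)$ with $\eps=\delta/e$. Then $\varphi$ is nonnegative and convex, and $m\varphi'-\varphi=(m-\eps)_+$. By \eqref{eq:Y} and \eqref{eq:SP}, $\dv Y_\varphi\le6m^2\varphi'-2(m-\eps)_+$. Averaging gives
\[
0.63\,\delta\le3\log(e/\delta)\,(\delta^2+4\sigma^2).
\]
Here $3\delta\log(e/\delta)\le0.51$, so $\sigma^2\ge\omega(\delta)/100$.

\emph{Step 4: a sharp pointwise inequality.} We construct a field $W$ with
\begin{equation}\label{eq:W}
\dv W\le(1-s)^2,\qquad W=\tfrac43\theta_0\,(w\bar\Gamma+m)+O(m|1-w|).
\end{equation}
Take $W=Y_\varphi+Z_f$ with $4\varphi=2m^2f''+5mf'-f$, and put $P=4(\varphi'-(1-m)\varphi'')$. Suppose that
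\begin{equation}\label{eq:pos}
f'\ge0,\qquad P\ge f''\ge0.
\end{equation}
Then the coefficient of $b^2$ in the sum of \eqref{eq:Y} and \eqref{eq:Z} is nonnegative. By \eqref{eq:SP} we may replace $b^2$ by $m^2$, and $\Re((1-\bar w)^2\Gamma)$ by $m(2-m-2\Re w)$. The terms containing $\Re w$ cancel by the choice of $\varphi$, leaving
\[
\dv W\le\mathcal Af:=m^2P-2m(1-m)\varphi'+m(2-m)f'.
\]
For $f=m^n$ we have $4\varphi=q_nm^n$ with $q_n=2n^2+3n-1$, and
\[
\mathcal Am^n=\gamma_n\Big(\frac{n(n+1)}{2n+1}m^{n+1}-\frac{(n-1)n}{2n-1}m^n\Big),\quad\gamma_n=\frac{(2n-1)(2n+1)(2n+3)}2 .
\]
Expand $(1-s)^2=2-m-2\sqrt{1-m}=\sum_{n\ge2}c_nm^n$, so that $c_2=\frac14$ and $c_{n+1}=\frac{2n-1}{2n+2}c_n$. Define
\[
e_n=\frac{2n-1}{n(n-1)}c_n,\qquad T_n=\sum_{j>n}e_j,\qquad f=\sum_{n\ge1}\frac{T_n}{\gamma_n}m^n.
\]
The series for $\mathcal Af$ telescopes to $(1-s)^2$. As $T_n=O(n^{-3/2})$, we have $f\in C^3[0,1]$ and $\varphi''=O(1/s)$. So $W$ is a Lipschitz function of $(w,\Gamma)$.

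In \eqref{eq:pos} only $P\ge f''$ needs proof. The coefficient of $m^{n-1}$ in $P-f''$ equals
\[
\frac n{\gamma_n}\big(nq_nT_n-(n+1)^2(2n-1)T_{n+1}\big)=\frac n{\gamma_n}\big(nq_ne_{n+1}-(n-1)T_{n+1}\big).
\]
The sequence $j(j-1)e_j=(2j-1)c_j$ decreases. Hence $T_{n+1}\le ne_{n+1}$, and the coefficient is positive.

Finally,
\[
T_1=\sum_{n\ge2}c_n\Big(\frac1n+\frac1{n-1}\Big)=\int_0^1\frac{2s(2-s^2)}{(1+s)^2}\,ds=2(1-\log2)=4\theta_0.
\]
Both $f$ and $\varphi$ equal $\frac2{15}T_1m+O(m^2)$. Since $b\le m\le2|1-w|$, this gives the second part of \eqref{eq:W}.

\emph{Step 5: the second assertion.} Let $Q=\av{(1-s)^2}$, so that $\av s=1-\delta/2-Q/2$. We must show that $Q\ge(2\theta_0-o(1))\omega(\delta)$, and may assume $Q\le\omega(\delta)$. By \eqref{eq:quad}, $\av{m|1-w|^2}\le5\av{m^2}\le20Q$. Hence
\[
\av{m|1-w|}\le\sqrt{20\delta Q}=o(\delta).
\]
Put $\eps=\omega(\delta)$ and $\chi=\log_+(m/\eps)$. Write $\bar w\Gamma=mg$ with $|g|\le1$, so that $\cD\chi=-2g\mathbf 1_{\{m>\eps\}}$. Averaging $\dv(\chi W)$ and using \eqref{eq:W}, we get
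\[
Q\log(1/\eps)\ge2\av{\Re(gW)\mathbf 1_{\{m>\eps\}}}=\tfrac83\theta_0\av{m(|g|^2+\Re g)}+o(\delta).
\]
Now $|g|^2+\Re g\ge2\Re g-\frac14$. Also $\dv m=m\Re w-2m\Re g$, so $\av{2m\Re g}=\delta+o(\delta)$. Therefore $Q\log(1/\eps)\ge2\theta_0\delta+o(\delta)$. Since $\log(1/\eps)\sim\log(e/\delta)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of the lower bounds for $\theta$ in Theorem \ref{thm:main}]
Suppose that $\dim E>\delta$ and $\dim\phi(E)<d$. We may assume that $E\subset[0,1]$. By quasisymmetry, $E$ has covers by arbitrarily short dyadic intervals with $\sum|\phi(I)|^d\le1$. Since $\dim E>\delta$, for arbitrarily large $n$ one of these covers contains $2N$ intervals of length $2^{-n}$, where $N=\lceil2^{n\delta}\rceil$. Thus, for infinitely many $n$,
\begin{equation}\label{eq:cover}
|\phi(I)|<N^{-1/d}\quad\text{for at least $N$ dyadic intervals of length }2^{-n}.
\end{equation}
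Hence $d\ge D_0(\delta,K)$. Now apply Proposition \ref{prop:count} and let $\delta$ increase to the prescribed dimension. This gives $\theta\ge1/5000$, and $\theta\ge\theta_0-o(1)$ uniformly in $K$.
\end{proof}

\section{Extremal Cantor sets}

Both examples are obtained by stretching along the gradients of real functions. We use the classical length--area method in the following form. Write $M(U)=2\pi/\int|\nabla U|^2$.

\begin{lem}\label{lem:mod}
Let $U_1,\dots,U_n$ be continuous $W^{1,2}$ functions which vanish outside a bounded set $\mathcal Q$ and equal $1$ on a continuum $\mathcal P$. Suppose that the sets $\{\nabla U_i\ne0\}$ are disjoint up to null sets, and that on the $i$-th set the quasiconformal map $\phi$ has coefficient $k\,\bar\partial U_i/\partial U_i$. Then
\[
\diam\phi(\mathcal P)\le4\diam\phi(\mathcal Q)\,\exp\Big(-K\sum M(U_i)\Big).
\]
\end{lem}

\begin{proof}
The function $U=\sum M(U_i)U_i/\sum M(U_i)$ has $M(U)=\sum M(U_i)$. The map $\phi$ stretches the direction of $\nabla U$ by the factor $K$ relative to the orthogonal direction, so $M(U\circ\phi^{-1})=KM(U)$. Now apply Gr\"otzsch's bound for the modulus of a ring \cite[Ch.~III]{Ahlfors}.
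\end{proof}

\subsection*{Sets of small dimension}

The construction is modelled on the quadratic differential $F'(z)\,dz^2$ of the degree two map $F(z)=z-1/z$. With the principal square root, put
\[
\Psi(z)=\sqrt{1+z^2}+\log\frac{z}{1+\sqrt{1+z^2}},\qquad(\Psi')^2=1+z^{-2}.
\]
The function $\Re\Psi$ is even in $x$ and in $y$, and increases with $|x|$. On the imaginary axis it is negative for $|y|<1$ and zero for $|y|\ge1$. So $\Omega=\{\Re\Psi<0\}$ is a Jordan domain containing $0$. (It is the eye-shaped domain from the asymptotics of Bessel functions \cite{Olver}.) Its Green function is $-\Re\Psi=\log\frac{2}{e|z|}+o(1)$, so its conformal radius at $0$ is $2/e$.

The function $H=\operatorname{sgn}(x)(\Re\Psi)_+$ is Lipschitz, vanishes on $\Omega$ and is harmonic outside $\overline\Omega$. At infinity, $H=\Re(z-\frac1{2z})+O(|z|^{-3})$. By Green's formula,
\[
\int_{|z|<R}|\nabla(H-x)|^2=\oint_{|z|=R}H\big(\partial_rH-2x/R\big)\,|dz|+\pi R^2\longrightarrow\pi .
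\]
Fix $\eps>0$. Cutting off $H-x$, we obtain for large $R$ a function $H_R$, even in $y$, which vanishes on $\Omega$, equals $x$ for $|z|\ge R$, and satisfies
\[
\int(|\nabla H_R|^2-1)=\int|\nabla(H_R-x)|^2\le\pi+\eps.
\]

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(b)}]
Fix a large $R$ and let $p>0$ be small. Consider the similarities
\[
g_0(z)=e^{-2R\sqrt p}z,\qquad g_1(z)=e^{-R\sqrt p}+\frac{\sqrt p}{R}\,z
\]
with probabilities $1-p$ and $p$, and let $\nu$ be their self-similar measure. Its entropy and Lyapunov exponent are
\[
I=p\log\frac1p+p+O(p^2),\qquad\Lambda=(1-p)\,2R\sqrt p+p\log\frac R{\sqrt p}.
\]
Its dimension $\delta=I/\Lambda$ takes all small values as $p\to0$, and $I\sim2p\log(1/\delta)$.

On the annulus $\D\setminus g_0(\D)$ use the coordinate $\zeta$ given by
\[
z=e^{\sqrt p(\zeta-R)},\qquad|\Re\zeta|\le R,\quad|\Im\zeta|\le\pi/\sqrt p .
\]
Put $U_0=\frac12-H_R(\zeta)/(2R)$ there, $U_0=1$ on $g_0(\D)$, and $U_0=0$ off $\D$. Then
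\[
M(U_0)\ge\frac{8\pi R^2}{4\pi R/\sqrt p+\pi+\eps}\ge2R\sqrt p-\big(\tfrac12+\eps\big)p.
\]
Let $U_1$ equal $1$ on $g_1(\D)$, vanish off $\{\zeta\in\Omega\}$, and be harmonic in between. In the coordinate $\zeta$ the disk $g_1(\D)$ tends to $\{|\zeta|<1/R\}$ as $p\to0$. Hence $M(U_1)\ge\log(2R/e)-\eps$ for large $R$ and small $p$. The mean $M=(1-p)M(U_0)+pM(U_1)$ therefore satisfies
\[
\Lambda-M-I/2\le(1-\log2+3\eps)\,p.
\]
Letting $\eps\to0$ slowly with $\delta$, we get for every small $\delta$ a system with
\begin{equation}\label{eq:source}
\frac1\delta-\frac12-\frac MI\le\frac{\theta_0+o(1)}{\log(1/\delta)}.
\end{equation}

The gradients of $U_0$ and $U_1$ live on disjoint parts of $\D\setminus(g_0(\D)\cup g_1(\D))$. Set $\mu_0=\bar\partial U_j/\partial U_j$ on these parts, extend by $\mu_0\circ g_j=\mu_0$ on $\D$, and put $\mu_0=0$ elsewhere. This coefficient is symmetric. For complex $K$ with $\Re K>0$, let $\phi_K$ be the normalized map with coefficient $\frac{K-1}{K+1}\mu_0$.

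The maps $\phi_K\circ g_j\circ\phi_K^{-1}$ form a conformal iterated function system with disjoint, compactly contained images. Let $\D_n(x)$ be the disk of generation $n$ containing $x$. By the ergodic theorem and the volume lemma \cite{PU}, the limit
\[
\Lambda(K)=-\lim\tfrac1n\log\diam\phi_K(\D_n(x))
\]
exists and is constant $\nu$-a.e., and $(\phi_K)_*\nu$ has local dimension $I/\Lambda(K)$ almost everywhere. In particular $\Lambda(K)\ge I/2$. For any finitely many values of $K$ there is a set $E\subset\R$ of full $\nu$-measure with $\dim\phi_K(E)=I/\Lambda(K)$.

The function $\Lambda(K)$ is harmonic. Indeed, by quasisymmetry we may replace the diameter by the distance between the images of the two real points of $\partial\D_n(x)$. Integration against $\nu$ then exhibits $\Lambda(K)$ as a locally bounded limit of harmonic functions.

Applying Lemma \ref{lem:mod} to the copies of $U_0$ and $U_1$ along the address of $x$, we get $\Lambda(K)\ge KM$ for real $K\ge1$. By the Herglotz representation,
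\begin{equation}\label{eq:G}
\frac{\Lambda(K)}I-\frac12=A\Re K+\frac{G(K)}{\log(1/\delta)},
\end{equation}
where $A\ge M/I$ and $G$ is a nonnegative harmonic function. By \eqref{eq:source}, $G(1)\le\theta_0+o(1)$.

For real $K,K'\ge1$ the map $\phi_{KK'}\circ\phi_K^{-1}$ is $K'$-quasisymmetric, and $\dim\phi_K(E)\in[\delta/K,K\delta]$ by H\"older continuity. So for fixed $K$, the half of \eqref{eq:sharp} proved in Section 2 gives
\[
0\le G(KK')\le K'G(K)-(K'-1)(\theta_0-o(1)),
\]
uniformly in $K'$. Letting $K'\to\infty$, we get $G(K)\ge\theta_0-o(1)$. Taking $K=1$, we get $G(K')\le\theta_0+o(1)$ for fixed $K'$. Thus $G\to\theta_0$ on $[1,\infty)$ as $\delta\to0$. By Harnack's inequality the functions $G$ form a normal family, so $G'\to0$ locally uniformly on $[1,\infty)$. Consequently
\[
\frac{KG(1)-G(K)}{K-1}\le\theta_0+o(1)
\]
uniformly for $1<K\le K_0$. For $K\ge K_0$ the left side is at most $\frac{K_0}{K_0-1}G(1)$. As $K_0$ is arbitrary, the estimate is uniform in $K>1$. Finally, \eqref{eq:G} gives
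\[
\frac1{\dim\phi_K(E)}-\frac12=K\Big(\frac1\delta-\frac12\Big)-\frac{KG(1)-G(K)}{\log(1/\delta)},
\]
which proves the other half of \eqref{eq:sharp}.
\end{proof}

\subsection*{Sets of full length}

\begin{lem}\label{lem:full}
There is an absolute constant $C$ such that $D(1,K)\le C/K$.
\end{lem}

\begin{proof}
For an interval $J$ let $\mathcal Q_J$ be the open square with diagonal $J$, and put $\mathcal Q=\mathcal Q_{[0,1]}$. Let $\psi$ be the ternary Cantor function. Let $V(x+iy)$ be the mean of $2\min(\psi,1-\psi)$ over $[x-|y|,x+|y|]$. Then $V$ is continuous on $\overline{\mathcal Q}$ and constant on $\mathcal Q_J$ for each gap $J$ of the Cantor set. It equals $1$ on the central square. Moreover $V\in W^{1,2}(\mathcal Q)$, because
\[
|\nabla V|\le C\,\frac{\psi(x+|y|)-\psi(x-|y|)}{|y|},\qquad\int|\nabla V|^2dx\le C|y|^{\log2/\log3-1}.
\]
Choose $\tau$ with $\max_{\partial\mathcal Q}V<\tau<1$. Put $U=(V-\tau)_+/(1-\tau)$ in $\mathcal Q$, and $U=0$ elsewhere.

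Place an affine copy of the Cantor set in each gap and repeat indefinitely. Let $U_J$ be the copy of $U$ in $\mathcal Q_J$. The gradients of the $U_J$ live on disjoint sets. So there is a $K$-quasisymmetric $\phi$ with coefficient $k\,\bar\partial U_J/\partial U_J$ wherever $\nabla U_J\ne0$.

Almost every $x\in[0,1]$ lies in a nested sequence of gaps $J_1\supset J_2\supset\cdots$. By the law of large numbers, on a set $E$ of full length we have $\log(1/|J_n|)\sim3n\log3$, and the central gap is chosen with frequency $1/3$. Lemma \ref{lem:mod}, applied to these choices, gives
\[
\log(1/|\phi(J_n)|)\ge\big(KM(U)/3-o(1)\big)n .
\]
If $d>9\log3/(KM(U))$, then $|\phi(J_n)|^d\le|J_n|$ for large $n$. Covering $E$ by disjoint such intervals, we get $\dim\phi(E)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(a)}]
By (b) there is an absolute $\delta_0>0$ such that $\theta\le1$ and $K_*\ge K/2$ for $\delta\le\delta_0$. For $\delta\ge\delta_0$, the inequality $K_*\ge1$ gives $\theta\le1/\omega(\delta_0)$, and Lemma \ref{lem:full} gives $\delta_0/K_*\le D(\delta,K)\le C/K$. So in all cases $\theta\asymp1$ and $K_*\asymp K$. It follows that $\log(K/K_*)\asymp k\,\omega(\delta)$. Now
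\[
\log\frac{D(\delta,K)}{\Delta(\delta,K)}=\int_{\log K_*}^{\log K}\tanh\frac{t+\log L}2\,dt.
\]
The integrand is nonnegative, increasing and concave. Its mean is therefore comparable to its final value $(k+\sqrt{1-\delta})/(1+k\sqrt{1-\delta})$. Since $\Delta\asymp\delta/K$, we obtain \eqref{eq:gap}.
\end{proof}

\section{Multifractal spectra}

Summing over the dyadic intervals $I\subset[0,1]$ of length $2^{-n}$, define
\[
\beta_\phi(t)=\limsup_{n\to\infty}\frac1n\log_2\sum_I|I|\Big(\frac{|\phi(I)|}{|I|}\Big)^t.
\]
Let $B_{K\text{-qs}}(t)$ be the supremum over $K$-quasisymmetric $\phi$. By quasisymmetry and a M\"obius change of variable, this is the integral means spectrum of \cite{PS}. Put $t_-=-\frac2{K-1}$ and $t_+=\frac{2K}{K-1}$. The spectrum is known to equal $2t/t_\pm-1$ beyond $t_\pm$; this linear part goes back to Bishop, see \cite{PS}. Prause and Smirnov proved that
\begin{equation}\label{eq:beta}
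B_{K\text{-qs}}(t)\le\frac{t(t-1)}{t+4K/(K-1)^2},\qquad t\in[t_-,0]\cup[1,t_+],
\end{equation}
and conjectured equality. The spectrum would then meet its linear parts with quadratic contact.

\begin{thm}
Let $K>1$. The inequality \eqref{eq:beta} is strict for all $t\in(t_-,0)\cup(1,t_+)$. At both phase transitions,
\[
B_{K\text{\rm-qs}}\big((1-\eps)t_\pm\big)=1-2\eps+\Big(\frac2e+o(1)\Big)^{1/\eps}\qquad\text{as }\eps\downarrow0.
\]
\end{thm}

\begin{proof}
For $0\le\delta\le1$ and $1/K\le\alpha\le K$ put
\[
\Phi_t(\delta,\alpha)=\begin{cases}\delta-1+t(1-\alpha),&t<0,\\ t-1-(t-\delta)/\alpha,&t>1.\end{cases}
\]
This is strictly increasing in $\alpha$. Sort the intervals of length $2^{-n}$ into $O(n)$ classes according to the dyadic size of their images, and follow a dominant class along a subsequence realizing $\beta_\phi(t)$. For $t<0$, say that it has $2^{n(\delta+o(1))}$ members with images of length $2^{-n(\alpha+o(1))}$. For $t>1$, denote these two exponents by $\delta/\alpha$ and $1/\alpha$. In both cases $\beta_\phi(t)=\Phi_t(\delta,\alpha)$. Proposition \ref{prop:count}, applied to $\phi$ or $\phi^{-1}$ respectively, gives
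\begin{equation}\label{eq:alpha}
\alpha\le\alpha_\vartheta(\delta):=\delta/\Delta\big(\delta,K-(K-1)\vartheta\,\omega(\delta)\big).
\end{equation}
Here $\alpha_\vartheta(0)=K$ by continuity, and the case $\delta=0$ is H\"older continuity.

For $\vartheta=0$ and $\delta=1-\ell^2$ we have $\alpha_0=(1+k\ell)^2/(1-k^2)$. The maximum of $\Phi_t(\delta,\alpha_0(\delta))$ is the right side of \eqref{eq:beta}. It is attained only at $\ell=|t|k/(1-k^2-|t|k^2)$ if $t<0$, and only at $\ell=k(t-1)$ if $t>1$. In the stated range these points have $\delta>0$. For $\vartheta=1/5000$ we have $\alpha_\vartheta<\alpha_0$ on $(0,1]$, so by compactness the maximum strictly decreases. This proves the first assertion.

In the opposite direction, we claim that
\begin{equation}\label{eq:low}
B_{K\text{-qs}}(t)\ge\Phi_t\big(\delta,\delta/D(\delta,K)\big),\qquad0<\delta\le1.
\end{equation}
Let $\delta'<\delta$ and $d>D(\delta,K)$. Choose $\phi$ and $E$ with $\dim E>\delta'$ and $\dim\phi(E)<d$, both sets lying in $[0,1]$. For $t<0$, \eqref{eq:cover} gives $\beta_\phi(t)\ge\Phi_t(\delta',\delta'/d)$. For $t>1$, cover $\phi(E)$ by short dyadic intervals with $\sum|I|^d\le1$. For infinitely many $n$ we find at most $2^{nd}$ intervals of length $2^{-n}$ with $\sum|\phi^{-1}(I)|^{\delta'}\ge n^{-2}$. H\"older's inequality then gives $\beta_{\phi^{-1}}(t)\ge\Phi_t(\delta',\delta'/d)$. Passing to the limit proves \eqref{eq:low}.

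Now let $t=(1-\eps)t_\pm$. Up to the factor $1/\alpha$ in the case of $t_+$, the difference $\Phi_t(\delta,\alpha)-(1-2\eps)$ equals
\[
\delta-\frac{2(1-\eps)}{K-1}(K-\alpha).
\]
If $\alpha\le\alpha_0(\delta)$, then by \eqref{eq:PS2} this can be positive only for $\delta=O(\eps)$. For small $\delta$ we may take $\vartheta=\theta_0-o(1)$ in \eqref{eq:alpha}, and use \eqref{eq:sharp} in \eqref{eq:low}. In both cases the expression becomes
\[
\delta\Big(\eps-\frac{2\theta_0+o(1)}{\log(1/\delta)}\Big).
\]
Its supremum over small $\delta$ is $\exp(-(2\theta_0+o(1))/\eps)$, and $e^{-2\theta_0}=2/e$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ahlfors} L.~V. Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem{AB} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, \emph{Ann. of Math.} 72 (1960), 385--404.

\bibitem{Astala} K. Astala, Area distortion of quasiconformal mappings, \emph{Acta Math.} 173 (1994), 37--60.

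\bibitem{AIPP} K. Astala, O. Ivrii, A. Per\"al\"a and I. Prause, Asymptotic variance of the Beurling transform, \emph{Geom. Funct. Anal.} 25 (2015), 1647--1687.

\bibitem{BN} K. Bampouras and A. Nicolau, Inner functions, M\"obius distortion and angular derivatives, arXiv:2503.03414.

\bibitem{Beardon} A.~F. Beardon, The Schwarz--Pick lemma for derivatives, \emph{Proc. Amer. Math. Soc.} 125 (1997), 3255--3256.

\bibitem{BA} A. Beurling and L. Ahlfors, The boundary correspondence under quasiconformal mappings, \emph{Acta Math.} 96 (1956), 125--142.

\bibitem{BIPS} I. Binder, O. Ivrii, I. Prause and S. Smirnov, Brennan's conjecture and the universal integral means spectrum, arXiv:2610.23853.

\bibitem{FRY} A. Fuhrer, T. Ransford and M. Younsi, Holomorphic motions, dimension, area and quasiconformal mappings, arXiv:2302.07743.

\bibitem{Hed} H. Hedenmalm, Bloch functions, asymptotic variance, and geometric zero packing, \emph{Amer. J. Math.} 142 (2020), 267--321.

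\bibitem{Hed2} H. Hedenmalm, Geometric folding and maximal asymptotic variance, arXiv:2611.09697.

\bibitem{Ivrii} O. Ivrii, Quasicircles of dimension $1+k^2$ do not exist, arXiv:1511.07240.

\bibitem{IN} O. Ivrii and A. Nicolau, Analytic mappings of the unit disk which almost preserve hyperbolic area, arXiv:2403.02798.

\bibitem{NP} P. Nissinen and I. Prause, On quasiconformal dimension distortion for subsets of the real line, arXiv:2402.01291.

\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{OpenAI} OpenAI, A strict inverse-first-power bound for univalent functions, preprint, 2026.

\bibitem{Prause} I. Prause, A remark on quasiconformal dimension distortion on the line, \emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 341--352.

\bibitem{PS} I. Prause and S. Smirnov, Quasisymmetric distortion spectrum, \emph{Bull. Lond. Math. Soc.} 43 (2011), 267--277; arXiv:0910.4723.

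\bibitem{PU} F. Przytycki and M. Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, Cambridge Univ. Press, 2010.

\bibitem{Smirnov} S. Smirnov, Dimension of quasicircles, \emph{Acta Math.} 205 (2010), 189--197.

\bibitem{Tukia} P. Tukia, Hausdorff dimension and quasisymmetric mappings, \emph{Math. Scand.} 65 (1989), 152--160.

\bibitem{Tyson} J.~T. Tyson, Quasiconformal and Sobolev distortion of dimension, arXiv:2603.11217.

\bibitem{Yamashita} S. Yamashita, The Pick version of the Schwarz lemma and comparison of the Poincar\'e densities, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 19 (1994), 291--322.

\end{thebibliography}

\end{document}
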